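# Minimal complexity cusped hyperbolic 3-manifolds with geodesic boundary: classification in every genus and asymptotic enumeration

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $g\ge2$ and $k\ge0$, let $\mathcal M_{g,k}$ be the set of homeomorphism types of compact connected orientable 3-manifolds that have an ideal triangulation with $g+k$ tetrahedra and whose boundary consists of a genus $g$ surface $\Sigma_g$ and $k$ tori. Throughout,
$$n=g-k.$$

### Previous results

* Frigerio, Martelli and Petronio [FMP1] proved that these manifolds are hyperbolic, and that $\mathcal M_{g,k}\neq\emptyset$ exactly when $n>0$, or $n=0$ and $k$ is even. For fixed $k$ they showed that $|\mathcal M_{g,k}|$ has growth type $g^g$, meaning that it lies between $g^{cg}$ and $g^{Cg}$ for large $g$. Finitely many values are known from censuses [F, FMP1, FMP2].
* Magazinov and Shnurnikov [MS] proved $|\mathcal M_{g,0}|=\exp(g\log g+O(g))$.
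* Ekanayake, Forester and Miller [EFM] classified and counted the manifolds with $n=0$ and $n=1$, and found their isometry groups.

I know of no later improvement. I had no access to the literature, so attributions other than those in [EFM] are from memory.

### New results

We extend the classification to every $n\geq 1$, count the case $n=2$ exactly, and find an asymptotic formula for $|\mathcal M_{g,k}|$ that is uniform in $k$.

Take $n$ labelled oriented tetrahedra. A *slot* is a face together with one of its three sides, so there are $12n$ slots. Each edge of a tetrahedron joins two slots, and we call this connection a *corner*.

A *gluing* is a partition of the $4n$ faces into pairs, with a simplicial identification for each pair. An identification may either preserve or reverse the boundary orientations. It joins three pairs of slots, and we call these connections *crossings*. Corners and crossings form disjoint alternating cycles, one for each edge class. A gluing with only one cycle is a *core*.

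A *weighting of total $k$* assigns non-negative integers with sum $k$ to the $2n$ face pairs, subject to the following parity rule: **reversing pairs get even weights and preserving pairs get odd weights.** Let $\Lambda_n\le S_4\wr S_n$ be the group of relabellings that preserve all $n$ orientations or reverse all of them. Its order is $2\cdot12^n n!$.

**Theorem 1 (classification).** Let $n\ge1$.

(a) $\mathcal M_{k+n,k}$ is in bijection with the set of $\Lambda_n$-orbits of cores on $n$ tetrahedra with a weighting of total $k$.

(b) The isometry group of a manifold is the stabilizer of its weighted core. It embeds in the dihedral group of order $12n$, whatever $k$ is.

(c) For a core $\gamma$, let $\Lambda_\gamma$ be its stabilizer and $r(\gamma)$ its number of preserving pairs. With the convention $\mathcal M_{1,0}=\emptyset$,
$$\sum_{k\ge0}|\mathcal M_{k+n,k}|x^k=\sum_{[\gamma]}\frac{x^{r(\gamma)}}{|\Lambda_\gamma|}\sum_{h\in\Lambda_\gamma}\prod_{o}\frac1{1-x^{2|o|}}.$$
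Here $[\gamma]$ runs over the finitely many orbits of cores, and $o$ over the orbits of $h$ on face pairs. In particular, on each residue class modulo $12n$, the number $|\mathcal M_{k+n,k}|$ is a polynomial in $k$ of degree exactly $2n-1$.

For $n=1$, the two weights are the invariants $i(M),j(M)$ of [EFM].

**Theorem 2 (exact count for $n=2$).** For all $k\ge0$,
$$|\mathcal M_{k+2,k}|=\frac23\Big(\Big\lfloor \frac k3\Big\rfloor+1\Big)+\begin{cases}\dfrac{(k+2)(89k^2+464k+528)}{144},&k\text{ even},\\[2mm] \dfrac{(k+1)(k+3)(20k+31)}{36},&k\text{ odd}.\end{cases}$$
The first values are $8,12,51,62,160,176,364,382$.

**Theorem 3 (asymptotic count).** As $n=g-k\to\infty$, uniformly in $k\ge0$,
$$|\mathcal M_{g,k}|=(1+o(1))\,\frac{1}{4\sqrt6\,n}\Big(\frac{12n}{e}\Big)^{n}\binom{k+2n-1}{k},$$
and the proportion of these manifolds with a non-trivial isometry tends to $0$. Moreover, for **all** $g>k$ with $g\geq2$, the ratio of $|\mathcal M_{g,k}|$ to this main term lies between two positive absolute constants.

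Even for $k=0$, this replaces an undetermined factor $e^{O(g)}$ by $1+o(1)$. The main step is Theorem 4, which says that a random gluing of $n$ tetrahedra has exactly one edge with probability asymptotic to $\sqrt{\pi/(24n)}$.

The following checks are not used in the proofs. The values $8$ and $12$ in Theorem 2 agree with [F, FMP2]. For $\mathcal M_{3,0}$ and $\mathcal M_{4,0}$, the main term of Theorem 3 is about $79$ and $2481$, and the census values are $74$ and $2340$.

The chains of cusps in §2 and their parity effect come from [EFM]. Random gluings of tetrahedra were studied by Dunfield and Thurston [DT] and by Petri and Raimbault [PR]. From [PR] I borrow the idea of gluing one pair at a time while controlling degenerate faces.

## 2. Proof of Theorem 1

We use the following results of [FMP1]. The first three are also recalled in [EFM, §§1–2].

* **(F1)** An ideal triangulation of a manifold with the boundary above has at least $g+k$ tetrahedra.
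* **(F2)** Suppose it has exactly $g+k$. Then each torus meets exactly two tetrahedra, each with one vertex on that torus and three on $\Sigma_g$. The other $n$ tetrahedra, called compact, have all vertices on $\Sigma_g$. Exactly one edge ends on each torus, and exactly one edge has both ends on $\Sigma_g$.
* **(F3)** In that case the manifold is hyperbolic and the triangulation is its canonical Kojima decomposition. Hence, by rigidity, homeomorphism types correspond to combinatorial types of triangulations, and isometries to combinatorial automorphisms.
* **(F4)** $\mathcal M_{g,k}\ne\emptyset$ when $g>k$.

**Blocks.** By (F2), each torus is triangulated with two triangles and one vertex. Neither triangle has two of its own sides glued together, since on an oriented surface this creates a vertex of valence one. So we can label the two tetrahedra $\infty123$ and $\infty1'2'3'$ so that each face $\infty ab$ is glued to the face $\infty a'b'$.

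Orientability forces either $a\mapsto a',\,b\mapsto b'$ on all three faces, or $a\mapsto b',\,b\mapsto a'$ on all three. The first choice makes the link of $\infty$ a sphere. The second makes it a one-vertex torus, and we call this complex a *block*. The description gives two properties.

* **(B1)** The bijection $a\mapsto a'$ between the two free faces matches the sides that are identified in the block. It preserves boundary orientations.
* **(B2)** Any simplicial bijection from a free face of one block to a free face of another extends uniquely to an isomorphism of blocks. This isomorphism respects the bijections in (B1).

**From manifolds to cores.** Since $n\ge1$ and the manifold is connected, the blocks form chains joining the faces of the compact tetrahedra in pairs. We allow chains of length zero.

Along a chain of $\ell$ blocks, compose the $\ell+1$ orientation-reversing face identifications and the $\ell$ bijections (B1). The result is an identification $\phi$ of the two end faces, and it is reversing exactly when $\ell$ is even. Giving this pair weight $\ell$ produces a weighted gluing of total $k$. By (B1), its cycles correspond to the edges with both ends on $\Sigma_g$. So it is a core.

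By (B2), the pair $(\ell,\phi)$ determines the chain up to a unique isomorphism fixing the end faces. Thus isomorphisms of triangulations correspond bijectively to relabellings carrying one weighted core to the other. These relabellings lie in $\Lambda_n$, because an isomorphism of connected oriented manifolds preserves or reverses orientation globally.

**From cores to manifolds.** Given a weighted core, insert the prescribed chains. The parity rule lets us orient all $n+2k$ tetrahedra so that every face identification is reversing. Truncating the vertices gives a connected orientable manifold $M$, with one boundary torus for each block.

All remaining vertices are endpoints of the single edge coming from the core. Its two endpoints coincide, since otherwise the three vertices of a compact face would be properly 2-coloured. So there is exactly one further boundary component. Now
$$\chi(M)=\#\text{edges}-\#\text{tetrahedra}=(k+1)-(n+2k)=1-g,$$
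so this component has genus $g$. Thus $M\in\mathcal M_{g,k}$, and (a) follows from (F3). In the excluded case $(n,k)=(1,0)$ there is no weighted core, as we check at the start of §3.

**Symmetries.** The stabilizer of a core acts faithfully on its cycle, which is a $12n$-gon whose sides are alternately corners and crossings. The type-preserving symmetries of this polygon form a dihedral group of order $12n$. This proves (b), and also shows:

> $(\ast)$ A non-trivial symmetry of a core fixes no slot, and preserves at most two corners and crossings in total.

**Counting.** The formula in (c) is Burnside's lemma, since an $h$-invariant weighting is constant on each orbit $o$ and has prescribed parity there. Each term is a proper rational function. Its poles are $12n$-th roots of unity, because $|o|$ divides $6n$, and they have order at most $2n$. So the coefficients are polynomials of degree at most $2n-1$ on residue classes modulo $12n$.

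By (F4) with $k=1,2$, both parities of $r(\gamma)$ occur. The terms with $h=1$ therefore give a lower bound of order $k^{2n-1}$ on every residue class. ∎

## 3. Proof of Theorem 2

Number each face by its opposite vertex, and let $(i,j)$ be the slot of face $i$ shared with face $j$. A face identification is encoded by $\sigma\in S_4$, and it joins $(i,j)$ to $(\sigma i,\sigma j)$. Put $t=(12)(34)$.

**One self-glued tetrahedron.** Glue face 3 to face 4 of the same tetrahedron by $\sigma$. To avoid closing a cycle we need $\sigma(4)\ne3$. Name the slots of face 1 by $2,3,4$, and transfer these names to face 2 by $t$. Tracing the paths gives two types.

* Type $\Theta$: $\sigma=(3412)$ or $(3421)$, with even weight. Equally named slots of faces 1 and 2 are joined.
* Type $D$: $\sigma=(341)$ or $(342)$, with odd weight. The two slots named 2 are joined, and 3 is joined to 4 within each face.

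Closing type $\Theta$ to a core by an identification $\sigma'$ of faces 1 and 2 requires $t\sigma'$ to be a 3-cycle. Then $\sigma'$ has odd weight, so $(n,k)=(1,0)$ does not occur.

Now take two tetrahedra $A,B$. We drop their fixed orientations and require only that some choice of orientations satisfies the parity rule. This choice is unique up to global reversal, so the isomorphism classes are unchanged. For identifications $\sigma_i$ from $A$ to $B$ with weights $\ell_i$, the rule now says that $(-1)^{\ell_i}\operatorname{sgn}\sigma_i$ is independent of $i$.

There are two possible dual graphs, and we apply Burnside's lemma to each. An involution preserving a tetrahedron preserves at least two of its corners. So by $(\ast)$, no involution of a core preserves both $A$ and $B$.

### Case I: two pairs join $A$ to $B$

Label the tetrahedra so that faces 3 and 4 are glued together in each, and face $i$ of $A$ is glued to face $i$ of $B$ for $i=1,2$. The relabelling group has order 16. With the slot names above, the last two identifications are $a,b\in\operatorname{Sym}\{2,3,4\}$.

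| Types | Condition for one cycle | Pairs $(a,b)$ of equal sign | Of opposite sign |
|---|---|---|---|
| $\Theta\Theta$ | $a^{-1}b$ is a 3-cycle | 12 | 0 |
| $\Theta D$ (and symmetrically $D\Theta$) | $ba^{-1}(2)\ne2$ | 12 | 12 |
| $DD$ | $a(2)\ne2$ and $b(2)\ne 2$ | 8 | 8 |

The fixed points of the identity therefore have generating series
$$P_1=\frac{4\,[12(1+x^2)+24x(1+x)^2+8x^2(1+x)^2]}{(1-x^2)^4}.$$

The only other elements that can fix a core are the four involutions exchanging $A$ and $B$ by some $h\in\langle(12),(34)\rangle$. They form two conjugacy classes of size two, represented by $h=1$ and $h=t$. In both, the self-gluing of $A$ and its weight determine those of $B$.

For $h=1$ we need $a^2=b^2=1$. This leaves 6 pairs of type $\Theta\Theta$ and 4 of type $DD$, all of equal sign. For $h=t$ we need $b=a^{-1}$ and $\ell_1=\ell_2$, which leaves 2 and 4 pairs respectively. The series are
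$$P_2=\frac{(12+8x^2)(1+x^2)}{(1-x^4)(1-x^2)^2},\qquad P_3=\frac{4+8x^2}{(1-x^4)(1-x^2)}.$$
Case I contributes $(P_1+2P_2+2P_3)/16$.

### Case II: four pairs join $A$ to $B$

Label the tetrahedra so that face $i$ is glued to face $i$, by a permutation $\sigma_i$ fixing $i$. The relabelling group is $S_4\times\langle s\rangle$, of order 48, where $s$ exchanges $A$ and $B$. Regard the corners of $A$ and $B$ as red and blue copies of the edges of $K_4$. At vertex $i$, the red edge $ij$ is joined to the blue edge $i\,\sigma_i(j)$.

*The identity.* Call $i$ *closed* if $\sigma_i$ fixes $t(i)$, and *open* otherwise. Deleting $t(i)$ from the cycle notation of $\sigma_i$ leaves a permutation $\pi_i$ of two letters. Put $Y=\{i:\pi_i=1\}$.

The $\pi_i$ join the eight edges over the square $1,3,2,4$ into circles, with two passages through each vertex. An open $\sigma_i$ is recovered from $\pi_i$ by choosing one of these two passages. The permutation $\sigma_i$ is odd exactly when $i$ is open and in $Y$, or closed and not in $Y$.

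For each diagonal $\{1,2\}$ and $\{3,4\}$ there are three possibilities.

* Both ends are closed. This produces a short cycle and is forbidden.
* Exactly one end is open. Then one circle is merely lengthened.
* Both ends are open. Then the two chosen passages are cut and rejoined, red to red and blue to blue.

The circles can be oriented so that all passages at $1,2$ run from red to blue and all passages at $3,4$ run from blue to red. So the last operation is surgery along a half-twisted band. A single cycle results in exactly the following cases:

* one circle, with at most one band or with two non-interlaced bands;
* two circles, with exactly one band joining them and possibly another band with both feet on one circle;
* three circles, joined into a tree by two bands.

The table counts these cases, with $y$ marking each odd $\sigma_i$. A diagonal without a band contributes a factor $2(1+y^2)$ if exactly one of its ends is in $Y$, and $4y$ otherwise. Each of the four possible bands on a diagonal $d$ contributes $y^{|Y\cap d|}$.

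| $Y$ | Sets of this shape | Circles | No band | One band | Two bands |
|---|---|---|---|---|---|
| $\emptyset$ | 1 | $(1324),(1324)$ | 0 | $16y$ | $8$ |
| $\{1\}$ | 4 | $(13241423)$ | $8y+8y^3$ | $8+24y^2$ | $8y$ |
| $\{1,2\}$ | 2 | $(1323),(1424)$ | 0 | $16y+8y^3$ | $8y^2$ |
| $\{1,3\}$ | 4 | $(13),(324142)$ | 0 | $8y+8y^3$ | $8y^2$ |
| $\{1,3,4\}$ | 4 | $(13),(14),(3242)$ | 0 | 0 | $8y^3$ |
| $\{1,2,3,4\}$ | 1 | four circles | 0 | 0 | 0 |

The total is $40+144y+144y^2+112y^3$. A core with $r$ odd permutations has weight series $(x^r+x^{4-r})/(1-x^2)^4$. Hence the identity gives
$$P_4=\frac{40+256x+288x^2+256x^3+40x^4}{(1-x^2)^4}.$$

*The eight elements of order 3.* Take $h=(123)$. Then $\sigma_4\in\langle h\rangle$, and $\sigma_1$ determines $\sigma_2$ and $\sigma_3$. We need $\sigma_1(4)\ne4$, which leaves two even and two odd choices.

For each choice, the path leaving the red edge $i4$ at $i$ runs through one blue and one red edge of the triangle $123$. It reaches the blue edge $h^d(i)\,4$, for some $d$ independent of $i$. There is one cycle exactly when $\sigma_4\ne h^d$. As $\ell_1=\ell_2=\ell_3$, the series is
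$$P_5=\frac4{(1-x)(1-x^3)}.$$

*The six elements $hs$ with $h$ a transposition.* Take $h=(34)$. The quotient is one tetrahedron, with faces 3 and 4 glued by $h\sigma_3$, and faces 1 and 2 folded by $h\sigma_1$ and $h\sigma_2$. By $(\ast)$ both folds are transpositions, so $\sigma_1,\sigma_2$ are even. There is one cycle exactly when the quotient of the system of cycles is a single path.

For type $\Theta$, where $\sigma_3$ is even, the two folds must fix differently named slots. This gives $2\cdot6$ choices. For type $D$, where $\sigma_3$ is odd, neither fold may fix slot 2. This gives $2\cdot4$ choices. As $\ell_3=\ell_4$, the series is
$$P_6=\frac{12(1+x^4)+16x^2}{(1-x^4)(1-x^2)^2}.$$

*No other element fixes a core.* The element $s$ would preserve at least four crossings, contrary to $(\ast)$. An element $hs$ with $h$ a double transposition preserves no corner or crossing, so it would be the half-turn of the polygon. But the 12 corners alternate in colour, so the half-turn preserves colours, while $hs$ exchanges them. Every remaining element has a power that is either $s$ or an involution preserving both tetrahedra.

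Case II contributes $(P_4+8P_5+6P_6)/48$. Adding the two cases gives
$$\sum_k|\mathcal M_{k+2,k}|x^k=\frac{23+68x+138x^2+92x^3+17x^4}{6(1-x^2)^4}+\frac{7+3x^2}{2(1-x^2)^3}+\frac{2}{3(1-x)(1-x^3)}.$$
Extracting coefficients proves Theorem 2. ∎

## 4. The probability that a gluing is a core

Put $N=4n$ and fix signs $\varepsilon_1,\dots,\varepsilon_{N/2}\in\{\pm1\}$. Number the faces $1,\dots,N$ uniformly at random. Number the slots of each face cyclically by $\mathbb Z/3$, from an independent uniform starting slot. In this section $(z,a)$ denotes slot $a$ of face $z$.

*Pair $i$* consists of faces $2i-1$ and $2i$. It is glued by the directed crossings
$$x_{i,a}:\ (2i-1,a)\longrightarrow(2i,\varepsilon_ia),\qquad a\in\mathbb Z/3.$$
Let $p(\varepsilon)$ be the probability that the result is a core. It does not depend on the order of the signs.

**Theorem 4.** As $N\to\infty$, we have $\sqrt N\,p(\varepsilon)\to\sqrt{\pi/6}$, uniformly in $\varepsilon$.

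We first estimate the probability that no cycle has closed when only $m$ faces remain unglued. We then show that, conditionally on this rare event, the remaining $3m$ slots are connected by an asymptotically uniform perfect matching.

### 4.1 Avoiding cycles

Glue the pairs in the order $N/2,\dots,1$. At *level $j$*, where $j$ is even, faces $1,\dots,j$ are still free. The corners and the crossings made so far form cycles and paths. We call the paths *strands*. They are the edges of a cubic multigraph $\Gamma_j$ whose vertices are the free faces. Let $S_j$ be the event that there is no cycle at level $j$.

Let $\mathcal F_j$ record the numbering of the faces already glued and of their slots. Given $\mathcal F_j$, the next step glues a uniform ordered pair $(u,v)$ of distinct vertices of $\Gamma_j$, by one of three equally likely identifications. Each slot of $u$ is joined to each slot of $v$ with probability $1/3$.

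All constants $C$ and $O(\cdot)$ below are absolute. All levels considered exceed a sufficiently large absolute constant.

A vertex is *singular* if it is incident to a loop or a multiple edge. Let $X_j$ be the number of singular vertices of $\Gamma_j$, with those carrying a loop counted three times. Since $\Gamma_N$ is a disjoint union of copies of $K_4$, we have $X_N=0$. Define
$$G_j=S_j\cap\{X_l\le l^{1/4}\text{ for every level }l\ge j\}.$$

A step is *exceptional* if $u,v$ are at distance at most 3 or are both singular. On $G_j$, each vertex belongs to $O(j^{1/4})$ exceptional pairs, and the step is exceptional with probability $O(1/j)$.

**Lemma 5.**

(i) Only an exceptional step can close a cycle. On $G_j$,
$$\mathbb P(S_{j-2}\mid\mathcal F_j)=1-1/j+O(j^{-3/2}).$$

(ii) Every step increases $X$ by at most 18. A non-exceptional step does not increase $X$, and it decreases $X$ if $u$ or $v$ is singular.

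*Proof.* (i) A new cycle consists of strands with both ends in $\{u,v\}$, and it uses equally many slots of $u$ and of $v$. Suppose one of the two vertices is non-singular. Then a cycle closes exactly when there is a strand from $u$ to $v$, necessarily unique, and its two ends are joined. For an adjacent pair this has probability $1/3$. Since $\Gamma_j$ has $3j/2$ edges, the closing probability is $(j/2+O(X_j^2))/\binom j2$.

(ii) Among the remaining vertices, only the at most six neighbours of $u$ and $v$ can change status. This gives the bound 18.

Consider a non-exceptional step, with $v$ non-singular. If $u$ has no loop, the three new strands join neighbours of $u$ to three distinct neighbours of $v$. They are simple edges, because $d(u,v)\ge4$.

If $u$ has a loop, one new strand is of this kind, and the other joins two distinct neighbours of $v$. It adds at most 2 to $X$, while removing $u$ subtracts 3. ∎

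**Lemma 6.** We have
$$\mathbb P(G_j)=(1+O(j^{-1/2}))\sqrt{j/N},\qquad \mathbb P(S_j\setminus G_j)=O(j^{-1}N^{-1/2}).$$

*Proof.* Iterating Lemma 5(i) gives $\mathbb P(G_j)\le C\sqrt{j/N}$.

On $G_j$, a non-exceptional step involving a singular vertex has probability at least $X_j/(3j)$. By Lemma 5(ii),
$$\mathbb E[2^{X_{j-2}}\mid\mathcal F_j]\le2^{X_j}\Big(1+\frac Cj-\frac{X_j}{6j}\Big)\le\Big(1-\frac2j\Big)2^{X_j}+\frac{C'}j.$$
The last inequality holds because $2^X(C+2-X/6)$ is bounded above.

Put $y_N=1$ and $y_j=\mathbb E[2^{X_j};G_{j+2}\cap S_j]$ for $j<N$. Then
$$\frac{y_{j-2}}{j-2}\le\frac{y_j}j+Cj^{-3/2}N^{-1/2},$$
so $y_j\le C\sqrt{j/N}$. Markov's inequality gives
$$\mathbb P\big((G_{j+2}\cap S_j)\setminus G_j\big)\le C\,2^{-j^{1/4}}\sqrt{j/N}.\tag{1}$$
Summing (1) over all levels at least $j$ proves the second claim.

Finally, the numbers $q_j=\mathbb P(G_j)\sqrt{N/j}$ are bounded and $q_N=1$. Lemma 5(i) and (1) give $q_{j-2}=q_j+O(j^{-3/2})$. This proves the first claim. ∎

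### 4.2 A quadratic estimate

From now on $e,f,h$ denote oriented strands, and $\bar e$ is the reverse of $e$. A real function $T(e,f)$ at level $j$ is *admissible* if
$$T(\bar e,f)=-T(e,f),\qquad T(e,e)=T(e,\bar e)=0.$$
Let $w(e,f)=2$ if $e,f$ share a vertex, and $w(e,f)=1$ otherwise. Define
$$R(e)=\sum_fT(e,f),\qquad Q(T)=\sum_{e,f}w(e,f)T(e,f)^2+\sum_eR(e)^2.$$

Suppose a step closes no cycle. Write $e\subset e'$ if $e$ is a subpath, with the same direction, of the strand $e'$ at level $j-2$. Define an admissible function $T'$ at level $j-2$ by
$$T'(e',f')=\sum_{e\subset e',\ f\subset f'}T(e,f)\qquad(f'\ne e',\bar e').\tag{2}$$
Its row sums are
$$R'(e')=\sum_{e\subset e'}R(e)-\sum_{e\subset e'}\ \sum_{f\subset e'\text{ or }f\subset\bar e'}T(e,f).\tag{3}$$

**Lemma 7.** On $G_j$, every $\mathcal F_j$-measurable admissible $T$ satisfies
$$\mathbb E[Q(T')\mathbf 1_{S_{j-2}}\mid\mathcal F_j]\le\big(1-1/j+Cj^{-11/8}\big)Q(T).$$

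*Proof.* Write $Q=Q(T)$. Put $D=Q(T')-Q$ if no cycle closes, and $D=0$ otherwise. By Lemma 5(i), it suffices to show that $D$, averaged over the three identifications and summed over $(u,v)$, is at most $Cj^{5/8}Q$.

Call the numbers $T(e,f)$ and $R(e)$ *entries*. For a vertex $z$, let $U(z)$ be the set of strands with an endpoint within distance 1 of $z$. Define two Euclidean norms:

* $A_z$ is the norm of the entries with an argument in $U(z)$;
* $B_{uv}$ is the norm of the entries $T(e,f)$ with one argument in $U(u)$ and the other in $U(v)$.

Since degrees are bounded,
$$\sum_zA_z^2\le CQ,\qquad\sum_{u,v}B_{uv}^2\le CQ.\tag{4}$$

Let $\sum^*$ denote summation over ordered pairs $(u,v)$ that are at distance at most 3, including $u=v$, or that contain a singular vertex. There are at most $j^{1/4}$ singular vertices. So for any numbers $s_z\ge0$, Cauchy–Schwarz gives
$${\sum}^*s_us_v\le Cj^{5/8}\sum_zs_z^2.\tag{5}$$

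Fix a step that closes no cycle, and let $Z$ be the set of strands at $u$ or $v$. Regard the entries as independent variables transformed by (2) and (3). Entries with no argument in $Z$ keep their values and their weights. Each new entry is a signed sum of boundedly many old ones, and each old entry is used at most once. Thus $D$ is a quadratic form of bounded operator norm in the entries with an argument in $Z$. Consequently:

* $|D|\le C(A_u^2+A_v^2)$;
* replacing a set of entries of norm $b$ by zeros changes $D$ by at most $Cb(A_u+A_v)$.

We treat three kinds of step.

*Exceptional steps.* By the first bound and (4), these contribute at most $Cj^{1/4}Q$.

*Non-exceptional steps with one singular vertex, say $u$.* Replace the entries counted in $A_v$ by zeros. By the description in Lemma 5(ii), distinct strands at $u$ become parts of distinct new strands, and their new endpoints are neighbours of $v$. So no two non-zero entries are added together, and no non-zero entry gains weight. The modified $D$ is therefore at most 0.

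Hence the original $D$ is at most $CA_v(A_u+A_v)$. By (4) and (5), these steps contribute at most $Cj^{5/8}Q$.

*Non-exceptional steps with no singular vertex.* Here $U(u)\cap U(v)=\emptyset$. Each of the six oriented new strands $c$ consists of a strand $a_c$ at $u$ and a strand $b_c$ at $v$. The three unoriented new strands are pairwise non-adjacent.

Replace the entries counted in $B_{uv}$ by zeros. The subtracted term in (3) then vanishes, and the affected entries behave as follows.

* If both arguments are in $Z$, two entries of weight 2 are added to give an entry of weight 1. This does not increase $Q$, since $(x+y)^2\le2x^2+2y^2$.
* If one argument is in $Z$ and the other is in $(U(u)\cup U(v))\setminus Z$, one of the two entries being added is zero. The other keeps its weight.
* All other affected entries are added in pairs and have weight 1 before and after.

Let $\phi$ run over the functions $T(\cdot,f)$ and $T(f,\cdot)$ for all $f$, together with $R$. For the original entries we obtain
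$$D\le2\sum_\phi\sum_c\phi(a_c)\phi(b_c)+CB_{uv}(A_u+A_v).\tag{6}$$
Here the products with $f\in U(u)\cup U(v)$ have been included in the double sum, at a cost absorbed by the last term. By (4) and Cauchy–Schwarz, the last term sums over $(u,v)$ to at most $Cj^{1/2}Q$.

Let $\phi^+(z)$ and $\phi^-(z)$ be the sums of $\phi$ over the strands entering and leaving $z$. The average of $\sum_c\phi(a_c)\phi(b_c)$ over the three identifications is
$$\tfrac13\big(\phi^+(u)\phi^-(v)+\phi^-(u)\phi^+(v)\big).$$
Summed over *all* ordered pairs of vertices, this expression equals $\frac23(\sum_e\phi(e))^2$. By (5), omitting the pairs outside the present case changes the sum by at most $Cj^{5/8}\|\phi\|^2$.

By antisymmetry, $\sum_e\phi(e)=0$ for $\phi=T(\cdot,f)$ and for $\phi=R$. For $\phi=T(f,\cdot)$ the sum equals $R(f)$. Since $\sum_fR(f)^2\le Q$ and $\sum_\phi\|\phi\|^2\le2Q$, the total contribution of (6) is at most $Cj^{5/8}Q$. ∎

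### 4.3 Reversing one strand

Reorder the signs so that at least half of them equal $\varepsilon_1$. Fix a level $j$ and a number $0<\delta<1/4$. Put
$$J=2\lfloor\delta N/2\rfloor,\qquad I=\{i>J/2:\varepsilon_i=\varepsilon_1\}.$$
Then $|I|\ge N/8$.

At a level $l\le J$, on the event $S_l$, let $\rho_l(e,f,h)$ be the number of $i\in I$ for which $x_{i,0},x_{i,1},x_{i,2}$ lie on $e,f,h$ respectively, with matching directions. For each $h$, define an admissible function by
$$T_h(e,f)=\rho_l(e,f,h)-\rho_l(\bar e,f,h)\qquad(f\ne e,\bar e).$$
Put $\Delta_l=\sum_{e,f,h}|T_h(e,f)|$.

**Lemma 8.** For $N\ge N_0(j,\delta)$,
$$\mathbb E[\Delta_j;G_j]\le Cj^{3/2}\delta^{1/4}\sqrt N.$$

*Proof.* Put
$$\mu_h=\sum_{e,f}\rho_l(e,f,h),\qquad\Phi_l=\sum_{h:\,\mu_h>0}\frac{Q(T_h)}{\mu_h}.$$
After a step that closes no cycle, the function attached to a strand $h'$ is $\sum_{h\subset h'}T_h'$, and its mass is $\sum_{h\subset h'}\mu_h$. Cauchy–Schwarz gives $\Phi_{l-2}\le\sum_hQ(T_h')/\mu_h$. Applying Lemma 7 and iterating,
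$$\mathbb E[\Phi_j;G_j]\le C\sqrt{j/J}\ \mathbb E[\Phi_J;G_J].\tag{7}$$

We now bound $\Phi_J$. Let $h(i)$ be the oriented strand through $x_{i,2}$ at level $J$. Let $r_i$ be the number of $i'\in I$ such that $h(i')=h(i)$ and such that $x_{i',0}$ and $x_{i,0}$ lie on the same unoriented strand. Then $1\le r_i\le\mu_{h(i)}$, and
$$Q(T_h)\le3\sum_e\Big(\sum_f|T_h(e,f)|\Big)^2\le6\sum_{i:\,h(i)=h}r_i.$$
There are $3J$ oriented strands, so
$$\Phi_J\le18J+6\,\#\{i\in I:r_i>1\}.$$

Fix $i\in I$. Follow the strands through $x_{i,0}$ and $x_{i,2}$ in both directions, revealing the numbering only as needed. Stop the exploration if a tetrahedron is entered for a second time. The four walks begin by going to four different faces, provided the two faces of pair $i$ lie in different tetrahedra.

Each face reached has a number uniform among the unused numbers. So for large $N$ it is free at level $J$, and ends its walk, with probability at least $\delta/2$. Otherwise its partner is uniform among the faces not yet numbered.

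For fixed $L$, it follows that outside an event of probability $4(1-\delta/2)^L+O(L^2/N)$, all four walks end within $L$ steps and no tetrahedron is entered twice. In that case the two strands cross no common pair other than $i$, so $r_i=1$.

Choosing $L$ large in terms of $\delta$, and then $N$ large, gives $\mathbb E[\Phi_J;G_J]\le C\delta N$. By (7),
$$\mathbb E[\Phi_j;G_j]\le C\sqrt{j\delta N}.$$

Since $\sum_h\mu_h\le N$, Cauchy–Schwarz gives $\Delta_j^2\le9j^2N\Phi_j$. Using Lemma 6,
$$\mathbb E[\Delta_j;G_j]^2\le9j^2N\,\mathbb E[\Phi_j;G_j]\,\mathbb P(G_j)\le Cj^3\delta^{1/2}N.\qquad∎$$

### 4.4 The last faces

Fix a level $m$. For a perfect matching $\pi$ of $H_m=\{1,\dots,m\}\times\mathbb Z/3$, let $\nu(\pi)$ be the probability that $S_m$ holds and the strands at level $m$ induce $\pi$.

**Lemma 9.** For fixed $m$, uniformly in $\pi$ and in the signs (ordered as in §4.3),
$$\nu(\pi)=\frac{\mathbb P(S_m)}{(3m-1)!!}+o(N^{-1/2}).$$

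*Proof.* The function $\nu$ is exactly invariant under permuting the $m$ faces and rotating their slots. Let $\tau$ be the transposition of $(1,0)$ and $(2,0)$. Its conjugates under these symmetries are all transpositions of slots in different faces, and these generate $\operatorname{Sym}(H_m)$. Since $\operatorname{Sym}(H_m)$ is transitive on perfect matchings and $m$ is fixed, it suffices to prove
$$\nu(\pi)-\nu(\tau\pi)=o(N^{-1/2})\quad\text{for every }\pi.$$

Take $j>m$, and take $\delta$ and $I$ as in §4.3. For $i\in I$, glue every pair except $i,2,3,\dots,m/2$, and let pair $i$ play the role of pair 1 in naming the free slots. Let $E_i(\pi)$ be the event that this creates no cycle and induces the matching $\pi$. Since $\varepsilon_i=\varepsilon_1$, symmetry gives $\mathbb P(E_i(\pi))=\nu(\pi)$.

Let $K_i$ be the event that $S_j$ holds and the three crossings of pair $i$ lie on three distinct unoriented strands at level $j$. We claim that
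$$\mathbb P\big(E_i(\pi)\setminus(K_i\cap G_j)\big)\le Cj^{-1/4}N^{-1/2}.\tag{8}$$

To see this, reorder the process so that pair $i$ is glued in the step from level $j+2$ to level $j$. Lemma 6 holds for every sign sequence, so it applies to the reordered process. In that process, $E_i(\pi)$ implies $S_{j+2}$. Given $G_{j+2}$, the two faces of pair $i$ are non-singular and non-adjacent with probability $1-O(j^{-3/4})$, and then $K_i$ holds. Hence
$$\mathbb P(E_i(\pi)\setminus K_i)\le Cj^{-3/4}\sqrt{j/N}+Cj^{-1}N^{-1/2}.$$
Adding the bound for $\mathbb P(S_j\setminus G_j)$ in the original process proves (8).

Suppose $K_i$ holds, and let $e,f,h$ be the oriented strands through $x_{i,0},x_{i,1},x_{i,2}$ at level $j$. The configuration defining $E_i(\pi)$ is obtained by cutting each of these strands once and then gluing pairs $1,m/2+1,\dots,j/2$. So, given the matching of numbered slots at level $j$, the indicator of $E_i(\pi)$ is a function $\chi_\pi(e,f,h)\in\{0,1\}$ that does not depend on $i$.

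Reversing $e$ exchanges the two ends created by its cut. Therefore $\chi_{\tau\pi}(e,f,h)=\chi_\pi(\bar e,f,h)$. On $G_j$ it follows that
$$\Big|\sum_{i\in I}\mathbf 1_{K_i}\big(\mathbf 1_{E_i(\pi)}-\mathbf 1_{E_i(\tau\pi)}\big)\Big|\le\Delta_j.$$

Take expectations on $G_j$ and divide by $|I|\ge N/8$. By (8) and Lemma 8, for $N\ge N_0(j,\delta)$,
$$\sqrt N\,|\nu(\pi)-\nu(\tau\pi)|\le Cj^{3/2}\delta^{1/4}+Cj^{-1/4}.$$
Choosing first $j$ large and then $\delta$ small makes the right side arbitrarily small. ∎

*Proof of Theorem 4.* The complete gluing is a core exactly when $S_m$ holds and the matching at level $m$ forms a single cycle with the remaining crossings. Exactly $(3m-2)!!$ of the $(3m-1)!!$ matchings do so. Lemmas 6 and 9 give, for fixed $m$,
$$\sqrt N\,p(\varepsilon)=\frac{(3m-2)!!}{(3m-1)!!}\sqrt m\,\big(1+O(m^{-1/2})\big)+o(1),$$
uniformly in $\varepsilon$. By Wallis's formula, $(3m-2)!!/(3m-1)!!\sim\sqrt{\pi/(6m)}$. Let $N\to\infty$ and then $m\to\infty$. ∎

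## 5. Proof of Theorem 3

Put $b=\binom{k+2n-1}{k}$. There are $(4n-1)!!\,9^n\,b$ weighted gluings of total $k$: choose the face pairing, then the weights, then one of three permitted identifications for each of the $2n$ pairs.

To sample one uniformly, choose $(\ell_1,\dots,\ell_{2n})$ uniformly among the non-negative integer vectors with sum $k$, and run the model of §4 with $\varepsilon_i=-(-1)^{\ell_i}$. Each weighted gluing arises in exactly $(2n)!\,6^{2n}$ ways. By Theorem 4, the number of weighted cores is therefore
$$W=(1+o(1))\sqrt{\frac{\pi}{24n}}\ (4n-1)!!\,9^n\,b,\tag{9}$$
uniformly in $k$.

**Symmetric cores are negligible.** A core with non-trivial stabilizer is fixed by an element $h$ of some prime order $p\le12n$. Suppose $h$ preserves exactly $f$ tetrahedra. There are at most $C^nn^{(n-f)(1-1/p)}$ such elements: choose the least member of each $p$-cycle of tetrahedra, then the other members, then the vertex maps.

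By $(\ast)$, $h$ preserves at most one face in each of the $f$ tetrahedra, because two preserved faces would give a fixed slot. So the number $q$ of its orbits on faces satisfies $q\le f+(4n-f)/p$.

An invariant face pairing is determined by an involution of the set of orbits, together with at most $p$ choices for each non-trivial orbit. Since $p^{4n/p}\le 2^{4n}$, and there are $6^{2n}$ choices of identifications, $h$ fixes at most $C^nn^{q/2}$ gluings. The total exponent of $n$ is at most
$$(n-f)\Big(1-\frac1p\Big)+\frac f2\Big(1-\frac1p\Big)+\frac{2n}p\le n\Big(1+\frac1p\Big)\le\frac{3n}2.$$

Summing over $p$ and $f$, at most $C^nn^{3n/2}b$ weighted cores have a non-trivial stabilizer. Each stabilizer has order at most $12n$. On the other hand, (9) gives $W\ge c^nn^{2n}b$ for some $c>0$ and all large $n$. By Theorem 1,
$$|\mathcal M_{g,k}|=\frac1{|\Lambda_n|}\sum_{\text{weighted cores }\omega}|\operatorname{Stab}\omega|=(1+o(1))\frac{W}{2\cdot12^nn!},$$
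and the manifolds with a non-trivial isometry form a proportion $o(1)$. Both statements are uniform in $k$.

**The constant.** Substituting $(4n-1)!!\sim\sqrt2\,(4n/e)^{2n}$ and $n!\sim\sqrt{2\pi n}\,(n/e)^n$ gives
$$|\mathcal M_{g,k}|=(1+o(1))\frac{1}{4\sqrt6\,n}\Big(\frac{12n}e\Big)^n\binom{k+2n-1}{k}.$$

**The two-sided bound.** For $n$ above an absolute constant, the bound follows from this asymptotic formula. For each of the finitely many remaining $n\geq1$, Theorem 1(c) shows that $|\mathcal M_{k+n,k}|$ has order $k^{2n-1}$ as $k\to\infty$, as does $b$. By (F4) the count is never zero. So the ratio is bounded above and below in these cases too. ∎
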